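# Identifying the biases of matching and Difference in Differences when the confounder varies over time and selection depends on past outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schools that lose a principal are often already in decline. Part of the decline reflects unobserved changes in the school, and part is noise in test scores, which may itself prompt the departure. Parallel trends then fails, matching on pre-treatment outcomes is biased, and no pre-treatment outcome need be a valid negative control. We show that the average treatment effect on the treated (ATT) can still be identified from a short panel. In our model the confounder is a latent process with unrestricted dynamics, measured once per period with unknown error. Treatment may depend on the latent state and the observed outcome of every pre-treatment period, through interactions among at most $d$ periods. For finitely many latent states we give a rank condition that is sufficient for identification and essentially necessary. It never holds with $2d$ or fewer pre-treatment periods. With $2d+1$ periods and enough states it holds for almost every law of the confounder. For additive selection, three periods and three states suffice. We extend the result to logistic selection and to continuous confounders. We also give a closed-form, root-$n$ estimator for the finite-state case, and a bound on its bias under arbitrary selection. The biases of matching and of Difference in Differences can thus be estimated and removed, even though the reliability of the outcome is not identified.

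## 1 Introduction

Studies of principal turnover compare schools that changed principal with schools that did not (Bartanen et al., 2019). When the groups were on different paths beforehand, analysts often match on pre-treatment outcomes before computing a Difference in Differences (DiD) estimate. Ham and Miratrix (2022) characterize this practice in a linear normal model. Matching partly balances the latent confounder but also causes regression to the mean, and the reliability of the outcome decides which effect is larger. They leave open nonlinear models, time-varying confounders, and selection on the pre-treatment outcomes themselves. We ask whether the data can reveal the bias when all three are present.

Earlier work falls into three groups. The first compares matching with DiD, or orders their estimands, without recovering the effect when both fail (Chabé-Ferret, 2015; Daw and Hatfield, 2018; Ding and Li, 2019; Park and Sasaki, 2024).

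The second identifies the effect in short panels by treating outcomes as proxies (Miao et al., 2018; Deaner, 2018; Imbens et al., 2021; Ishimaru, 2026). Related arguments identify latent class and Markov models (Allman et al., 2009; Hu and Shum, 2012). These results need blocks of observations that are independent given a common latent variable. In the time-varying models of Imbens et al. and Ishimaru, which are closest to ours, treatment depends on the latent process only through its value at one date. Ishimaru also permits dependence on the outcome at that date.

The third allows selection on both latent traits and past outcomes (Arkhangelsky and Hirshberg, 2023; Zhang, 2026). It requires a long panel and time-invariant traits.

We keep the panel short, place no model on the dynamics of the confounder, and exclude no period from the selection rule. We instead bound the order of the interactions in that rule. The main observation is that the propensity score can be replaced by a matrix, which we call the propensity operator. This matrix inherits the interaction order of the selection rule, whatever the measurement error. It can therefore be recovered by linear regression.

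Section 2 gives a motivating example and Section 3 the model. Section 4 contains the identification theorem and the number of periods it requires. Section 5 treats logistic selection and continuous confounders, and Section 6 treats estimation. Proofs are in the appendices.

We borrow several ideas. Kuroki and Pearl (2014) remove confounding by inverting a measurement matrix. In quantum physics, Qi and Ranard (2019) recover an operator with few-body interactions from a single eigenvector, and our parameter count appears in Linden and Wootters (2002). Other tools are credited where they are used.

## 2 Motivating Example - Principal Turnover

Let $\theta_t$ be the underlying condition of a school in year $t$, and let $Y_t$ be its test score. The condition may drift, or collapse and recover. A principal may leave because conditions worsened, because scores fell between two years, or because a low score arrived in a difficult year.

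Each of these reasons involves at most two years, but the analyst does not know which years or how. Their sum is a selection rule of order two. Matching would be correct if only scores mattered. Proxy methods could apply if suitable years were known not to matter. We assume neither.

## 3 A Working Model for Time-Varying Confounding

### 3.1 A Nonparametric Structural Model

For each unit we observe pre-treatment outcomes $Y=(Y_0,\dots,Y_{T-1})$, a treatment indicator $Z$ with $p=\Pr(Z=1)\in(0,1)$, and the post-treatment outcome $Y_T=Y_T(Z)$. Everything may be read conditionally on baseline covariates. The potential outcomes are integrable, and treatment effects are unrestricted. The ATT is
$$\tau=E\{Y_T(1)-Y_T(0)\mid Z=1\}=\frac{E\,Y_T-E\,Y_T(0)}{p}.\tag{1}$$
The confounder is a process $\theta=(\theta_0,\dots,\theta_{T-1})$. Each $\theta_t$ and each pre-treatment $Y_t$ takes values in a standard Borel space. We call a kernel *injective* if it maps no nonzero finite signed measure to zero.

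**Assumption 1 (Measurement).** Given $\theta$, the pre-treatment outcomes are independent, with $Y_t\sim K_t(\cdot\mid\theta_t)$. Each $K_t$ is injective. We write $K=\bigotimes_tK_t$.

**Assumption 2 (Latent ignorability).** $E\{Y_T(0)\mid\theta,Y,Z\}=\mu(\theta)$ for some function $\mu$.

**Assumption 3 (Informative controls).** Let $\pi(\theta,Y)=\Pr(Z=0\mid\theta,Y)$. The kernel $K^{\rm co}(dy\mid\theta)=\pi(\theta,y)K(dy\mid\theta)$ is injective.

**Assumption 4 (Selection of order $d$).** For a given $1\le d\le T$ there are bounded functions $\pi_S$ such that
$$\pi(\theta,y)=\sum_{S\subseteq\{0,\dots,T-1\},\ |S|\le d}\pi_S(\theta_S,y_S).\tag{2}$$

Let $\mathcal M_d$ be the class of structures satisfying Assumptions 1–4. The latent spaces, the law of $\theta$, and $K_t,\pi_S,\mu$ are all unknown. We say $\tau$ is *identified in* $\mathcal M_d$ if every member of $\mathcal M_d$ with the true law of $(Y,Z,Y_T)$ has the true value of $\tau$.

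**Remark 3.1 (Content of the assumptions).** Persistent shocks belong to $\theta$, and $Y_t$ must be rich enough to measure $\theta_t$. Assumption 3 plays the role of overlap. It follows from Assumption 1 when $\pi$ is a positive function of $\theta$ alone or of $Y$ alone. Some restriction like Assumption 4 is unavoidable, since the choice $\theta=Y$ would otherwise justify matching for any data with overlap.

**Remark 3.2 (Earlier models).** In the model of Ham and Miratrix, take $\theta_t$ to be the contribution of their $q$-dimensional confounder to $Y_t$. If $q$ of the pre-treatment loading vectors are linearly independent, any function of their confounder is a function of those $q$ periods. Their model then lies in $\mathcal M_q$. Selection on lagged outcomes alone is the case $\theta_t=Y_t$.

### 3.2 Matching and the Propensity Operator

Suppose for now that $\theta_t$ and $Y_t$ both take values in $[k]=\{1,\dots,k\}$, where $k\ge2$, and put $N=k^T$. Define vectors in $\mathbb R^N$ by
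$$c_i=\Pr(\theta=i),\qquad m_i=\mu(i)c_i,$$
$$P_y=\Pr(Y=y),\qquad P^{\rm co}_y=\Pr(Y=y,Z=0),\qquad Q^{\rm co}_y=E\{Y_T1(Y=y,Z=0)\}.$$
The last three are observed. They satisfy $P=Kc$, $P^{\rm co}=K^{\rm co}c$ and $Q^{\rm co}=K^{\rm co}m$. The *propensity operator* is $H=K^{\rm co}K^{-1}$. Since $\mathbf 1^\top K=\mathbf 1^\top$,
$$P^{\rm co}=HP,\qquad E\,Y_T(0)=\mathbf 1^\top H^{-1}Q^{\rm co}.\tag{3}$$

Exact matching on $Y$, with or without a subsequent DiD, uses (3) with the diagonal solution of the first equation. With $w^\top=\mathbf 1^\top H^{-1}$, its bias is therefore
$$\frac1p\sum_y\Big(w_y-\frac{P_y}{P_y^{\rm co}}\Big)Q_y^{\rm co}.\tag{4}$$

Selection on $\theta$ generally makes $H$ non-diagonal. However, the term $\pi_S$ leaves the kernels $K_t$ with $t\notin S$ unchanged, and these cancel in $K^{\rm co}K^{-1}$. Hence $H$ lies in the linear space
$$\mathcal L_d=\Big\{\sum_{|S|\le d}L_S\otimes I_{S^c}\Big\},\qquad D=\dim\mathcal L_d=\sum_{j=0}^d\binom Tj(k^2-1)^j,$$
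where $L_S$ is any real matrix acting on the periods in $S$. This space does not depend on the unknown measurement error. So $P^{\rm co}=HP$ is a system of $N$ linear equations in $D$ unknowns.

## 4 The Identification of the ATT

We state the general results first and then turn to special cases. In this section each true $\theta_t$ takes $k$ values, and $c$ is the law of $\theta$. The outcomes may be continuous, and rival structures may have any latent spaces.

**Definition 4.1.** A vector $c\in\mathbb R^N$ is *$d$-separating* if $L\in\mathcal L_d$ and $Lc=0$ imply $L=0$.

Conjugation by a tensor product of invertible matrices preserves $\mathcal L_d$. In the setting of Section 3.2, $c$ is therefore separating exactly when the observed vector $P$ is.

**Theorem 4.1 (Identification).**

(a) If the true structure lies in $\mathcal M_d$ and $c$ is $d$-separating, then $\tau$ is identified in $\mathcal M_d$.

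(b) Let $c$ be strictly positive and not $d$-separating. Take $k$-valued pre-treatment outcomes with any strictly positive invertible matrices $K_t$, and take $Y_T(0)$ binary. For Lebesgue almost every $\pi$ of order $d$ and $\mu$, both with values in $(0,1)$, the values of $\tau$ compatible with the data and $\mathcal M_d$ contain an interval.

**Theorem 4.2 (When the condition holds).** For given $(T,k,d)$, either Lebesgue almost every probability vector $c$ is $d$-separating or none is. None is if $D>N$. Almost every one is if
$$D\cdot\min\{k^d,\ 100\log^2(2N)\}\le N.\tag{5}$$
For $d=1$, almost every one is if and only if $D\le N$.

Counting parameters thus gives the right answer up to a logarithmic factor. This determines the number of periods needed.

**Corollary 4.2.1 (Number of pre-treatment periods).**

1. If $T\le2d$, no law is $d$-separating. If $T\ge2d+1$, almost every law is, for all sufficiently large $k$.
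2. Almost every law is $1$-separating exactly when $T\ge4$, or $T=3$ and $k\ge3$.
3. Fix $k$ and $\rho\in(0,1]$, let $d=\lfloor\rho T\rfloor$, and let $\rho_k\in(0,1/2)$ be the root of
$$-x\log x-(1-x)\log(1-x)+x\log(k^2-1)=\log k.$$
For large $T$, almost every law is $d$-separating if $\rho<\rho_k$, and none is if $\rho>\rho_k$. Here $\rho_2\approx0.189$, and $\rho_k\to1/2$ as $k\to\infty$.

The proofs are in Appendix A. If Assumption 2 is strengthened to conditional independence, Theorem 4.1(a) applies to every indicator function of $Y_T(0)$. It then identifies the whole counterfactual distribution of the treated.

### 4.1 Time-Invariant Case

A time-invariant confounder does not have a separating law, but it needs no genericity.

**Proposition 4.3.** Suppose the true structure lies in $\mathcal M_d$ and $\theta_0=\dots=\theta_{T-1}$ takes $k$ values, each with positive probability. If $T\ge2d+1$, then $\tau$ is identified in $\mathcal M_d$.

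The analyst need not know that the confounder is time-invariant.

### 4.2 Movers, Stayers and Markov Confounders

The next result gives explicit laws on both sides of Theorem 4.1.

**Proposition 4.4.**

(a) Suppose $T\ge4$, or $T=3$ and $k\ge3$. Let $s$ be a law whose support is the set of $k$ constant paths, and let $u$ be any law with full support. Then $(1-\varepsilon)s+\varepsilon u$ is $1$-separating for all but finitely many $\varepsilon$.

(b) The law of a first-order Markov chain with $T\ge2$ is not $d$-separating for any $d\ge1$.

A purely Markov confounder is thus exceptional. It calls for further restrictions, such as those of Ishimaru (2026). Under additive selection, mixing a full-support chain with units whose state never changes restores identification for all but finitely many mixing proportions.

### 4.3 Takeaways

1. No pre-treatment period has to be excluded from selection. The joint dependence among the periods does the work of an exclusion restriction.
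2. The model is testable. In the setting of Section 3.2 with $P$ separating, it places $N-D$ linear restrictions on $P^{\rm co}$.
3. The reliability is not needed, and in general it is not identified.

To see the third point, take the setting of Section 3.2 with binary $Y_T(0)$ and all probabilities strictly between zero and one. Let $\tilde K_t$ be any stochastic matrices near $K_t$. Then $\tilde c=\tilde K^{-1}P$, $\tilde K^{\rm co}=H\tilde K$ and $\tilde m=\tilde K^{-1}Km$ define a member of $\mathcal M_d$ with the same observed law and the same $\tau$.

## 5 Logistic Selection and Continuous Confounders

### 5.1 Hazard and Logistic Cases

Assumption 4 is stated on the probability scale. Two common models are additive on other scales, and so have interactions of every order in (2).

- The *hazard model* imposes Assumptions 1–3 and $\pi=\prod_t\pi_t(\theta_t,Y_t)$ with $0<\pi_t\le1$. Any period can trigger the later treatment.
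- The *logistic model* imposes Assumption 1 within each treatment group, Assumption 2, and log odds of treatment $\sum_th_t(\theta_t,Y_t)$ with bounded $h_t$. Here $c$ denotes the law of $\theta$ among controls.

The functions $\pi_t$ and $h_t$ are unknown.

**Theorem 5.1.** Suppose $T\ge3$ and $k\ge4$, or $T\ge4$ and $k=3$, or $T\ge5$ and $k=2$. For almost every $c$, in each of the two models, $\tau$ is identified within that model at every structure with $k$ latent states and latent law $c$.

### 5.2 Continuous Case

Now let $\theta_t\in[0,1]$, $Y_t\in\mathbb R$ and $Y_T(0)\in[0,1]$. A *mechanism* is a tuple $(K_0,\dots,K_{T-1},\pi)$ satisfying Assumptions 1, 3 and 4. We require that $\int f\,dK(\cdot\mid\theta)$ and $\int f\,dK^{\rm co}(\cdot\mid\theta)$ be continuous in $\theta$ for each bounded Lipschitz $f$. Mechanisms converge if these functions converge uniformly for each such $f$. A family of mechanisms is *tame* if it is a countable union of sequentially compact sets.

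Tame families can be infinite-dimensional. One example has $Y_t=g_t(\theta_t)+\sigma_t\epsilon_t$, with standard normal errors, unknown $\sigma_t>0$, and unknown increasing bi-Lipschitz $g_t$. Its selection rules are all positive rules of order $d$ whose terms are Lipschitz and depend on the outcomes only through their truncation to some bounded interval.

Let $\mathcal P$ be the set of pairs $(c,m)$, where $c$ is a probability density on $[0,1]^T$ and $m=\mu c$ with $0\le\mu\le1$. It is complete in the $L^1$ metric.

**Theorem 5.2.** Suppose $T\ge2d+1$. Let $\mathcal K$ be a tame family, and fix any true mechanism in $\mathcal K$. For all $(c,m)$ in a dense $G_\delta$ subset of $\mathcal P$, $\tau$ is identified among all structures that satisfy Assumption 2 and have a mechanism in $\mathcal K$.

Rival latent laws need not have densities. Genericity here is topological, whereas in Section 4 it is measure-theoretic. The proofs for this section are in Appendix B.

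## 6 Determining When to Match

We return to the setting of Section 3.2, with $n$ independent and identically distributed units. Continuous outcomes can be grouped into $k$ bins. Binning preserves conditional independence and Assumptions 2 and 4, but the two injectivity conditions must then hold for the binned outcomes.

**Guideline 1.** Choose $d$ and a basis $L_1,\dots,L_D$ of $\mathcal L_d$. Hats denote sample versions.

1. Check that the matrix $[L_1\hat P,\dots,L_D\hat P]$ is far from rank deficient, relative to its sampling error.
2. Regress $\hat P^{\rm co}$ on its columns. With coefficients $\hat\gamma_a$, put $\hat H=\sum_a\hat\gamma_aL_a$.
3. Report $\hat\tau=(\bar Y_T-\mathbf 1^\top\hat H^{-1}\hat Q^{\rm co})/\hat p$.
4. Estimate the biases of the matched and unmatched DiD estimates by their differences from $\hat\tau$.

The next theorem does not assume that the chosen order is correct. For separating $P$, let $\Psi(x)$ be the $L\in\mathcal L_d$ that minimizes $\|x-LP\|_2$. The map $\Psi$ is linear. Write $\delta_y$ for the coordinate vectors of $\mathbb R^N$.

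**Theorem 6.1 (Estimation, and bias under arbitrary selection).** Suppose Assumptions 1 and 2 hold, $P$ is $d$-separating, $|\mu|\le\bar\mu$ and $E\,Y_T^2<\infty$. Suppose $H_*=\Psi(P^{\rm co})$ is invertible. Put $w^\top=\mathbf 1^\top H_*^{-1}$ and $\tau_*=(E\,Y_T-w^\top Q^{\rm co})/p$.

Then $\sqrt n(\hat\tau-\tau_*)$ converges to a centered normal law, which the bootstrap over units estimates consistently. Moreover,
$$|\tau_*-\tau|\le\frac{\bar\mu\Lambda}{p}\inf_{\tilde\pi\text{ of order }d}E\,|\pi(\theta,Y)-\tilde\pi(\theta,Y)|,$$
where
$$\Lambda=\|w\|_\infty+\max_y\sum_{y'}\big|\{w^\top\Psi(\delta_y)\}_{y'}\big|\,P_{y'}.$$
Under Assumptions 3 and 4, $H_*=H$ is invertible and $\tau_*=\tau$.

The proof is in Appendix C. The constant $\Lambda$ depends only on the observed law, so the bound gives a sensitivity analysis for omitted interactions.

## 7 Concluding Remarks

A bound on the interaction order of selection generically identifies the ATT under time-varying confounding and selection on past outcomes. The analyst then need not choose between the bias of matching and the bias of DiD.

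The results have limits. Outcome noise may affect treatment but not later outcomes. Estimates can be imprecise near an exceptional law, such as a Markov chain, or when $k^T$ is large relative to $n$. We have not studied finite-sample performance, and for continuous confounders we prove identification but no rate of estimation. We also leave open whether $D\le N$ is exactly sufficient when $d\ge2$.

## A Proofs of Primary Theorems

### A.1 A comparison lemma

Let $C$ be the law of $\theta$ and let $M=\mu C$, so that $E\,Y_T(0)$ is the total mass of $M$. The observed law determines
$$KC=\Pr(Y\in\cdot),\qquad K^{\rm co}C=\Pr(Y\in\cdot,Z=0),\qquad K^{\rm co}M=E\{Y_T1(Y\in\cdot,Z=0)\}.$$
A rival structure, marked by tildes, must therefore satisfy
$$\tilde K\tilde C=KC,\qquad \tilde K^{\rm co}\tilde C=K^{\rm co}C,\qquad \tilde K^{\rm co}\tilde M=K^{\rm co}M.\tag{6}$$

Call $c\in\mathbb R^N$ *concise* if, for each $t$, its arrangement as a $k\times k^{T-1}$ matrix with row index $i_t$ has rank $k$. A separating vector is concise, since otherwise a nonzero matrix acting on one period would annihilate it.

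**Lemma A.1.** Let two mechanisms satisfy Assumptions 1, 3 and 4. For each $t$, let $\nu_{t,1},\dots,\nu_{t,k}$ be linearly independent probability measures for $\theta_t$, and put $\nu_i=\bigotimes_t\nu_{t,i_t}$. Let $C=\sum_ic_i\nu_i$ and $M=\sum_im_i\nu_i$. Suppose $c$ is concise, and every $L\in\mathcal L_d$ with $Lc=0$ has $Lm=0$. If finite signed measures $\tilde C,\tilde M$ satisfy (6), then $\tilde M$ and $M$ have the same total mass.

*Proof.* **Step 1: the rival latent law has the same coefficients.**

We first show that $\tilde K$ is injective. Suppose $\tilde K\nu=0$, and fix measurable sets $B_1,\dots,B_{T-1}$. Then $\tilde K_0$ annihilates the signed measure
$$A\mapsto\int1_A(\theta_0)\prod_{t\ge1}\tilde K_t(B_t\mid\theta_t)\,d\nu,$$
so this measure is zero. Repeating the argument in each period shows that $\nu$ vanishes on rectangles. Hence $\nu=0$.

The probability measures $e_{t,j}=K_t\nu_{t,j}$, $j\in[k]$, are linearly independent. Choose bounded functions $\varphi_{t,l}$ with $\int\varphi_{t,l}\,de_{t,j}=1(l=j)$. We have
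$$\tilde K\tilde C=\sum_ic_i\bigotimes_te_{t,i_t}.$$
Fix $t$ and the indices $i_s$ for $s\ne t$. Integrate the other periods against $\prod_{s\ne t}\varphi_{s,i_s}$. The left side becomes $\tilde K_t$ applied to a finite signed measure, and the right side becomes $\sum_{i_t}c_ie_{t,i_t}$. By conciseness, the span of these measures contains every $e_{t,j}$.

So there are signed measures $\tilde\nu_{t,j}$ with $\tilde K_t\tilde\nu_{t,j}=e_{t,j}$. Each has mass one, because $\tilde K_t$ preserves mass. Put $\tilde\nu_i=\bigotimes_t\tilde\nu_{t,i_t}$. Injectivity of $\tilde K$ gives $\tilde C=\sum_ic_i\tilde\nu_i$.

**Step 2: the two control kernels agree on $m$.**

For $x\in\mathbb R^N$ define the signed measure
$$\Gamma x=\sum_ix_i\,(K^{\rm co}\nu_i-\tilde K^{\rm co}\tilde\nu_i).$$
By (6) and Step 1, $\Gamma c=0$. We claim that $\Gamma m=0$.

Every bounded function of $y_t$ is a combination of the $\varphi_{t,j}$ plus a bounded remainder $r_t$ with $\int r_t\,de_{t,j}=0$ for all $j$. It is therefore enough to integrate $\Gamma m$ against functions
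$$f_j=\prod_{t\in R}r_t\prod_{t\notin R}\varphi_{t,j_t},\qquad j\in[k]^T,$$
for a fixed set of periods $R$ and fixed remainders $r_t$. Define an $N\times N$ matrix by
$$L(j,i)=1(j_t=1\text{ for all }t\in R)\int f_j\,d(\Gamma\delta_i).$$

Consider the term indexed by $S$ in either selection rule. Its contribution to $\Gamma\delta_i$ is a measure on $y_S$ that depends only on $i_S$, tensored with $\bigotimes_{t\notin S}e_{t,i_t}$. If $R\not\subseteq S$, its integral against $f_j$ is zero. If $R\subseteq S$, its contribution to $L(j,i)$ is a function of $(j_S,i_S)$ times $1(j_{S^c}=i_{S^c})$.

Thus $L\in\mathcal L_d$. From $\Gamma c=0$ we get $Lc=0$, and so $Lm=0$. As $f_j$ does not depend on $j_R$, this proves the claim.

**Step 3: conclusion.** By (6) and Step 2, $\tilde K^{\rm co}\tilde M=\tilde K^{\rm co}\sum_im_i\tilde\nu_i$. Assumption 3 gives $\tilde M=\sum_im_i\tilde\nu_i$. Both $\tilde M$ and $M$ thus have mass $\sum_im_i$. ∎

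### A.2 Proof of Theorem 4.1 and Proposition 4.3

*Theorem 4.1(a).* Apply Lemma A.1 with point masses $\nu_{t,j}$, and use (1).

*Proposition 4.3.* Here $c$ is concise, and $c$ and $m$ are supported on the constant paths. For $L\in\mathcal L_d$, the vector $L\delta_{(a,\dots,a)}$ is supported on paths that differ from $(a,\dots,a)$ in at most $d$ periods. These supports are disjoint for different $a$, because $T>2d$. So $Lc=0$ forces $L\delta_{(a,\dots,a)}=0$ for every $a$, and hence $Lm=0$. Lemma A.1 applies.

*Theorem 4.1(b).* The map $\pi\mapsto H$ is a linear bijection from the functions of order $d$ onto $\mathcal L_d$. Its inverse divides $HK$ by $K$ entry by entry. Since $I\in\mathcal L_d$, the matrix $H$ is invertible for almost every $\pi$.

Since $P$ is not separating, we can fix a nonzero $L\in\mathcal L_d$ with $LP=0$. Keep $c$ and $K$, and put
$$H_\varepsilon=H+\varepsilon L,\qquad m_\varepsilon=K^{-1}H_\varepsilon^{-1}Q^{\rm co}.$$
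For small $|\varepsilon|$, the matrix $H_\varepsilon$ is invertible, and the corresponding $\pi_\varepsilon$ and $\mu_\varepsilon=m_\varepsilon/c$ take values in $(0,1)$. Draw $Y_T(0)$ as a Bernoulli variable with mean $\mu_\varepsilon(\theta)$. Draw $Y_T(1)$ from the observed law of $Y_T$ given $Y$ and $Z=1$. This structure lies in $\mathcal M_d$. It has the same $P$, $P^{\rm co}$ and $Q^{\rm co}$, and hence the same observed law.

Its value of $E\,Y_T(0)$ is $\mathbf 1^\top H_\varepsilon^{-1}Q^{\rm co}$, whose derivative at zero is
$$-\mathbf 1^\top H^{-1}LKm.$$
This is nonzero for almost every $\mu$, provided $\mathbf 1^\top H^{-1}L\ne0$. The last expression is rational in $H\in\mathcal L_d$, so it remains to show that it is not identically zero.

Suppose it is. Take $H=I-xB$, where $B=\sum_tB_t$ and $B_t$ is a diagonal matrix acting on period $t$. Expanding in $x$ gives $\mathbf 1^\top B^lL=0$ for all $l\ge0$, and hence $\mathbf 1^\top e^BL=0$. But $\mathbf 1^\top e^B$ can be any tensor product of positive row vectors, and these span $\mathbb R^N$. So $L=0$, a contradiction. ∎

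### A.3 Proof of Proposition 4.4

Let $\Delta(c)$ be the Gram determinant of $L_1c,\dots,L_Dc$ for a basis of $\mathcal L_d$. It is a homogeneous polynomial, and it is nonzero exactly at separating vectors.

(a) If the claim fails, $\Delta(s+\varepsilon u)$ vanishes identically in $\varepsilon$. There are then matrices $L_\varepsilon\in\mathcal L_1$ of norm one with $L_\varepsilon(s+\varepsilon u)=0$. Let $L$ be a limit point as $\varepsilon\downarrow0$. Then $L\ne0$ and $Ls=0$.

Let $\mathcal B$ be the set of paths that differ from a constant path in at most one period. The vector $L_\varepsilon s$ is supported on $\mathcal B$. So $L_\varepsilon u$, and hence $Lu$, vanishes outside $\mathcal B$.

Write $L=\sum_tA_t$, with $A_t$ acting on period $t$. Consider the path equal to $a$ in period $t$ and to $b\ne a$ elsewhere. Since $T\ge3$, the entry of $Ls$ at this path is $A_t(a,b)\,s_{(b,\dots,b)}$. So each $A_t$ is diagonal, and $L$ is multiplication by a function $x(i)=\sum_tx_t(i_t)$. This function vanishes on the constant paths. It also vanishes outside $\mathcal B$, because $u$ has full support.

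Suppose $T\ge4$. Fix $a\ne b$ and put $z_t=x_t(a)-x_t(b)$. A path equal to $a$ in two periods and to $b$ elsewhere lies outside $\mathcal B$. Thus $z_t+z_{t'}=0$ for all $t\ne t'$, which forces $z=0$.

Suppose $T=3$ and $k\ge3$. Fix three states. The function $x$ vanishes on their three constant paths and their six permutations. Under the uniform law on these nine paths, the coordinates are uniform and pairwise independent. So $0=\operatorname{Var}x=\sum_t\operatorname{Var}x_t$, and each $x_t$ is constant on any three states.

In both cases every $x_t$ is constant. Then $x=0$ and $L=0$, a contradiction.

(b) Let $\Pi$ be the matrix whose column $j$ is the law of $\theta_{T-1}$ given $\theta_{T-2}=j$. If $\Pi$ is singular, $c$ is not concise. Otherwise take a non-scalar diagonal matrix $A$. Applying $A$ to period $T-2$ has the same effect on $c$ as applying $\Pi A\Pi^{-1}$ to period $T-1$. The difference of these two operators is a nonzero element of $\mathcal L_1$ that annihilates $c$. ∎

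### A.4 Proof of Theorem 4.2 and Corollary 4.2.1

Since $\Delta$ is a homogeneous polynomial, one separating vector anywhere in $\mathbb R^N$ makes almost every probability vector separating. If $D>N$ there is none.

For $d=1$ we have $D=1+T(k^2-1)$. This exceeds $N$ when $T\le2$ or $(T,k)=(3,2)$, and Proposition 4.4(a) covers all other cases. It remains to prove the two parts of (5).

**The case $Dk^d\le N$.** We first show by induction on $T$ that every nonzero $L\in\mathcal L_d$ has rank at least $k^{T-d}$. This is clear for $d=0$ and for $d=T$. Otherwise write
$$L=I\otimes L_0+\sum_{a\ge1}J_a\otimes L_a,$$
where the $J_a$ form a basis of the traceless $k\times k$ matrices. On the remaining $T-1$ periods, $L_0$ has order $d$ and the other $L_a$ have order $d-1$.

If $L_a=0$ for all $a\ge1$, then $\operatorname{rank}L=k\operatorname{rank}L_0\ge k^{T-d}$. Otherwise $J=\sum_{a\ge1}L_a(j,i)J_a$ is nonzero for some $(j,i)$. It is traceless and hence not scalar, so there are vectors $u,v$ with $u^\top v=0$ and $u^\top Jv\ne0$. Then $(u^\top\otimes I)L(v\otimes I)$ is nonzero and has order $d-1$ on $T-1$ periods. Its rank is at least $k^{T-d}$, and so is that of $L$.

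We now use a standard argument on locally linearly dependent operators (see Brešar and Šemrl, 1999). Choose $c$ to maximize $r=\dim\mathcal L_dc$, and let $A_1c,\dots,A_rc$ be a basis of $\mathcal L_dc$. Suppose $r<D$, and take a nonzero $L\in\mathcal L_d$ with $Lc=0$.

If $Lx\notin\mathcal L_dc$ for some $x$, then the vectors $A_l(c+\varepsilon x)$ together with $Lx=\varepsilon^{-1}L(c+\varepsilon x)$ are independent for small $\varepsilon\ne0$. This contradicts maximality. So $k^{T-d}\le\operatorname{rank}L\le r<D$, which contradicts $Dk^d\le N$. Hence $r=D$.

**The case $100D\lambda^2\le N$, where $\lambda=\log(2N)$.** We use Theorem 4.1.1 of Tropp (2015). If $W$ is a linear combination of fixed complex $d_1\times d_2$ matrices with independent standard normal coefficients, then
$$E\|W\|\le\sqrt{2\log(d_1+d_2)\,\max\{\|E\,WW^*\|,\|E\,W^*W\|\}}.\tag{7}$$
We decouple and apply (7) twice, in the manner of Haagerup and Pisier (1993).

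Products of powers of the cyclic shift and of $\operatorname{diag}(1,\omega,\dots,\omega^{k-1})$, with $\omega$ a primitive $k$th root of unity, give $k^2$ trace-orthogonal unitary matrices, including $I$. Let $U_1,\dots,U_D$ be their $T$-fold tensor products with at most $d$ factors different from $I$. These span the complexification of $\mathcal L_d$, and $\operatorname{tr}U_a^*U_b=N\,1(a=b)$.

Put $V(g)=[U_1g,\dots,U_Dg]$ and $G(g)=V(g)^*V(g)$. For $g$ standard normal in $\mathbb R^N$, we have $E\,G(g)=NI$ and $E\,V(g)V(g)^*=DI$. Since $D\le N$, (7) gives
$$E\|V(g)\|\le\sqrt{2N\lambda}.\tag{8}$$

Let $F(g)$ be the $ND\times D$ matrix whose column $b$ stacks the vectors $U_b^*U_ag$ for $a=1,\dots,D$. Then $E\,F^*F=ND\,I$. Column $b$ has the form $A_bg$ with $A_b^*A_b=DI$, so $\|E\,FF^*\|=\|\sum_bA_bA_b^*\|\le D^2\le ND$. As $\log(ND+D)\le2\lambda$, (7) gives
$$E\|F(g)\|\le2\sqrt{ND\lambda}.\tag{9}$$

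Let $g'$ be an independent copy of $g$. The vectors $u=(g+g')/\sqrt2$ and $v=(g-g')/\sqrt2$ are independent and standard normal. With $W=V(u)^*V(v)$ we have $G(g)-G(g')=W+W^*$. By Jensen's inequality,
$$E\|G(g)-NI\|\le2E\|W\|.$$

Now condition on $u$. Then $E_v\,WW^*=D\,V(u)^*V(u)$. The $(b,b')$ entry of $E_v\,W^*W$ is
$$\operatorname{tr}\{U_b^*V(u)V(u)^*U_{b'}\}=\sum_a(U_{b'}^*U_au)^*(U_b^*U_au),$$
so this matrix is the transpose of $F(u)^*F(u)$. Applying (7) in $v$, and then (8) and (9), gives
$$E\|G(g)-NI\|\le2\sqrt{2\lambda}\;E\big\{\sqrt D\,\|V(u)\|+\|F(u)\|\big\}\le(4+4\sqrt2)\,\lambda\sqrt{ND}<N.$$
So $G(g)$ is invertible for some real $g$, and this $g$ is separating. ∎

**Proof of the corollary.** If $d<T\le2d$, counting the subsets of one $d$-set and one further singleton gives $D>k^{2d}\ge N$. If $d=T$, then $D=N^2>N$. If $T\ge2d+1$, then $D/N\le2^T/k$, so (5) holds for large $k$. This proves part 1. Part 2 was proved above.

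For part 3 with $\rho\le1/2$, Stirling's formula shows that $T^{-1}\log D$ converges to the left side of the displayed equation at $x=\rho$. That function increases on $(0,1/2]$ from $0$ to a value above $\log k$. The factor $100\log^2(2N)$ is polynomial in $T$, so Theorem 4.2 gives both claims. For $\rho>1/2$ use part 1. ∎

## B Proofs for Section 5

### B.1 Proof of Theorem 5.1

We use the following known fact. For $(T,k)$ as in the theorem and almost every $c\in(\mathbb C^k)^{\otimes T}$, the only product $\bigotimes_tG_t$ of invertible matrices that fixes $c$ is the identity. The sources are:

- for $k=2$ and $T\ge5$, Gour et al. (2017, Theorem 4);
- for $k\ge3$ and $T\ge4$, Sauerwein et al. (2018, Theorem 1);
- for $k\ge4$ and $T=3$, a theorem of A. M. Popov, stated in Bürgisser and Ikenmeyer (2017, Section 4).

The exceptional set is a null cone, and it is constructible by Chevalley's theorem. It therefore lies in a proper algebraic subset, and the fact also holds for almost every real probability vector. Fix such a $c$ that is also positive and concise.

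In the hazard model put $B_t=\pi_tK_t$, and let $C$ be the law of $\theta$. In the logistic model let $K_t$ and $C$ refer to the controls, and put $B_t=e^{h_t}K_t$. Let $B=\bigotimes_tB_t$ and $M=\mu C$. In both models $KC$ and $BC$ are determined by the observed law, and the true $B_t$ are injective.

Step 1 of Lemma A.1 uses only Assumption 1 and conciseness. It gives $\tilde C=\sum_ic_i\tilde\nu_i$ with $\tilde K_t\tilde\nu_{t,j}=K_t(\cdot\mid j)$. Put $b_{t,j}=B_t(\cdot\mid j)$ and $\tilde b_{t,j}=\tilde B_t\tilde\nu_{t,j}$. Then
$$\sum_ic_i\bigotimes_tb_{t,i_t}=\sum_ic_i\bigotimes_t\tilde b_{t,i_t}.$$
Integrating out all periods but $t$, as in Step 1, shows that the $k$ independent measures $b_{t,j}$ lie in the span of the $\tilde b_{t,j}$. So $\tilde b_{t,j}=\sum_lG_t(l,j)b_{t,l}$ for an invertible matrix $G_t$, and $(\bigotimes_tG_t)c=c$. Hence $\bigotimes_tG_t=I$, which means that $\tilde B\tilde\nu_i=B(\cdot\mid i)$ for every $i$.

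In the hazard model $B=K^{\rm co}$, and Step 3 of Lemma A.1 completes the proof.

In the logistic model $KM$ is observed, so $\tilde M=\sum_im_i\tilde\nu_i$ by injectivity of $\tilde K$. Therefore $\tilde B\tilde M=BM$. The mass of this measure is $E\{ZY_T(0)\}/(1-p)$, which together with the observed law determines $\tau$. ∎

### B.2 Proof of Theorem 5.2

Write $\mathcal K=\bigcup_j\mathcal K_j$ with each $\mathcal K_j$ sequentially compact. For $(c,m)\in\mathcal P$, let $C$ and $M$ be the measures with these densities. For positive integers $j,r$, let $\mathcal F_{j,r}$ be the set of pairs for which there are a mechanism in $\mathcal K_j$, a probability measure $\tilde C$, and a measure $0\le\tilde M\le\tilde C$, such that (6) holds and the masses of $\tilde M$ and $M$ differ by at least $1/r$.

Outside $\bigcup_{j,r}\mathcal F_{j,r}$ the ATT is identified. By Baire's theorem it suffices to show that each $\mathcal F_{j,r}$ is closed and has dense complement.

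*Closedness.* Take a convergent sequence in $\mathcal F_{j,r}$, with its rivals. Along a subsequence the rival mechanisms converge in $\mathcal K_j$, and the rival measures converge weakly on the compact cube. The inequalities $0\le\tilde M\le\tilde C$ and the gap in masses pass to the limit. So do the equations (6) when tested against a bounded Lipschitz function, because the resulting continuous functions of $\theta$ converge uniformly. Such test functions determine a measure.

*Density of the complement.* Given $(c,m)$, average both functions over the uniform grid with $k$ intervals per period. The averages converge to $(c,m)$ in $L^1$ as $k\to\infty$. They have the form required in Lemma A.1, with $\nu_{t,j}$ uniform on the $j$th interval.

For large $k$, Corollary 4.2.1 lets us replace the cell probabilities $(c_i)$ by an arbitrarily close separating probability vector $(c'_i)$. Put $m_i'=\min(m_i,c'_i)$. By Lemma A.1, the resulting pair lies in no $\mathcal F_{j,r}$. ∎

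*The example in Section 5.2 is tame.* Let $\mathcal K_j$ consist of the mechanisms satisfying the following conditions:

- $\sigma_t$ and the slopes of $g_t$ lie in $[1/j,j]$, and $|g_t|\le j$;
- each $\pi_S$ is bounded by $j$, is $j$-Lipschitz, and is unchanged by truncating the outcomes to $[-j,j]$;
- $1/j\le\pi\le1$.

The Arzelà–Ascoli theorem gives sequential compactness. Each $K_t$ is injective, because $g_t$ and normal convolution are injective.

Finally, suppose $K^{\rm co}\nu=0$. On the orthant where all $y_t>j$, the rule $\pi$ equals a positive function $a(\theta)$. The density of $K(a\nu)$ is real analytic and vanishes on this orthant, so it vanishes everywhere. Hence $a\nu=0$ and $\nu=0$, which verifies Assumption 3.

## C Proof of Theorem 6.1

The estimator is a function of the sample means $(\hat P,\hat P^{\rm co},\hat Q^{\rm co},\bar Y_T,\hat p)$, whose summands have finite variance. This function is continuously differentiable at the population values, because the regression has full column rank, $H_*$ is invertible and $p>0$. The central limit theorem and the delta method, together with their bootstrap versions, give the first claim.

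For the bound, take any $\tilde\pi$ of order $d$ and put $\eta=E|\pi-\tilde\pi|$. Let $\tilde H\in\mathcal L_d$ be the operator formed from $\tilde\pi$ as in Section 3.2, and put $R=K^{\rm co}-\tilde HK$. The entries of $R$ are $\{\pi(\theta,y)-\tilde\pi(\theta,y)\}K(y\mid\theta)$. Hence $\|Rc\|_1\le\eta$ and $\|Rm\|_1\le\bar\mu\eta$.

Since $P^{\rm co}=\tilde HP+Rc$, we have $H_*=\tilde H+\Psi(Rc)$. Therefore
$$Q^{\rm co}=\tilde HKm+Rm=H_*Km-\Psi(Rc)Km+Rm.$$
Multiplying by $w^\top$ and using $\mathbf 1^\top Km=E\,Y_T(0)$ gives
$$w^\top Q^{\rm co}-E\,Y_T(0)=w^\top Rm-\sum_y(Rc)_y\,w^\top\Psi(\delta_y)Km.$$
As $|Km|\le\bar\mu P$ entrywise, the right side is at most $\bar\mu\Lambda\eta$ in absolute value. Dividing by $p$ and taking the infimum over $\tilde\pi$ proves the bound.

Under Assumption 4 we may take $\tilde\pi=\pi$. Then $R=0$ and $H_*=H$, which is invertible by Assumption 3. ∎
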